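\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{^{\mathsf T}}

\title{Incidence-Rank Defect up to the Uniformity\\
and an Improved Completion Theorem for Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a linear \(s\)-uniform hypergraph \(H\) with cograph line graph and
incidence matrix \(N(H)\), put
\[
 R_s(H)=(s+1)\rank_{\mathbb R}N(H)-s|E(H)|.
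\]
Ramani classified the connected systems of defect \(R_s=d\) under a
net-completion hypothesis, which is known to hold for \(d\) up to about
\(0.72\,s^{1/3}\).  Here they are classified for all \(d\le s\) with no
such hypothesis.  A row-dependent system is a net together with
transversals.  If the net has deficiency \(h\) and \(d\le s/2+1\), there
are exactly \(d-h\) transversals.  The range \(d\le s\) is sharp for every
odd \(s\), and the range \(d\le s/2+1\) is asymptotically sharp.

The completion range is also enlarged.  A net of order \(s\) and
deficiency \(h\) embeds in an affine plane whenever
\(s\ge h^3+20h\sqrt s\), which lowers the leading constant in Metsch's 1991
bound from \(8/3\) to \(1\).  This follows from a theorem on strongly
regular graphs in which the constant \(1\) is optimal.

Finally, if \(R_s\le s\), then deleting at most \(3R_s\) edges leaves a
disjoint union of maximal nets.  The constant \(3\) is best possible, and
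no absolute constant works when \(R_s=s+1\).  This answers a question of
Ramani.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix \(s\ge2\).  A \emph{system} will mean a finite linear \(s\)-uniform
hypergraph whose line graph is a cograph, that is, has no induced
four-vertex path.  These are the linear hypergraphs with no four-edge
linear path, whose Tur\'an problem was solved by Adak and Verma
\cite{AdakVerma} and by Ramani \cite{RamaniTuran}.  Ramani's proof shows
that the \emph{incidence-rank defect}
\[
 R_s(H)=(s+1)\rank_{\mathbb R}N(H)-s|E(H)|
\]
is nonnegative, and is zero only for disjoint unions of affine planes.

The main theorem of \cite{RamaniDefect} treats a connected system with
\(R_s=d\le s-1\) under two assumptions: \(s>(d-1)^2\), and every net of
order \(s\) and deficiency at most \(d\) extends to an affine plane.  It
states that a row-dependent system then consists of \(s+1-h\) full parallel
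classes of a plane and \(d-h\) further lines of that plane, for some
\(h\le d\).  The second assumption is supplied by Bruck's quartic bound
\cite{Bruck} or by Metsch's condition \cite{Metsch}
\begin{equation}\label{eq:metsch}
 3s>8d^3-18d^2+8d+4.
\end{equation}
The same paper asks whether, beyond this range, small defect forces large
nets, and whether the removal of \(O(R_s)\) edges always leaves disjoint
nets that are maximal in the original system.

The first result removes both assumptions
(Theorem~\ref{thm:classification}).  A connected row-dependent system with
\(R_s=d\le s\) has a unique maximal net, of deficiency \(h\le d\), and its
other edges are transversals of that net.  Their number is
\[
 d-h\qquad\text{or}\qquad d-h+s+1.
\]
The second value occurs precisely when the transversals contain a
fractional parallel class.  This is impossible for \(d\le s/2+1\), and it
happens at \(d=s/2+\frac32\sqrt s\) for infinitely many \(s\).  At
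\(d=s+1\) there are row-dependent systems containing no net at all.  The
deletion question therefore has a positive answer for \(R_s\le s\), with
optimal constant \(3\), and a negative answer for \(R_s=s+1\)
(Corollary~\ref{cor:global} and Section~\ref{sec:consequences}).

The second result enlarges the range in which the system lies in a plane.
A net of order \(s\) and deficiency \(h\) extends to an affine plane if
\begin{equation}\label{eq:new}
 s\ge h^3+20h\sqrt s
\end{equation}
(Corollary~\ref{cor:completion}).  This threshold is \(h^3+O(h^{5/2})\),
and it is smaller than Metsch's for every \(h\ge400\).  It comes from a
criterion for a strongly regular graph with least eigenvalue \(-h\) and
\(\mu\le h^2\) to be geometric (Theorem~\ref{thm:srg}).  Such criteria
go back to Bruck \cite{Bruck} and Bose \cite{Bose}.  For
\(\mu\in\{h(h-1),h^2\}\), the best earlier ones known to us are those of
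Metsch \cite{Metsch} and of Koolen, Lv, Markowsky and Park \cite{KLMP},
both with leading term \(\frac83h^3\).  The twisted Grassmann graphs show
that the leading term \(h^3\) in Theorem~\ref{thm:srg} cannot be reduced.
Whether it can be reduced for nets alone is not settled here.

\section{Cographs and balanced families}\label{sec:balanced}

A system is identified with its edge set, and isolated vertices are
ignored.  Write \(x_e\) for the incidence vector of an edge \(e\), and
\(\nu(F)=|F|-\rank_{\mathbb R}N(F)\).  Then
\begin{equation}\label{eq:nullity}
 R_s(F)=|F|-(s+1)\nu(F).
\end{equation}
The \emph{components} and \emph{co-components} of \(F\) are the components
of its line graph and of the complement of its line graph.  Both \(\nu\)
and \(R_s\) are additive over components.  A connected system with at least
two edges has at least two co-components \cite{Seinsche}.

A nonempty family \(A\) of edges is \emph{co-connected} if its disjointness
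graph is connected.  A co-connected family is \emph{balanced}, with
\emph{centre} \(c\), if
\[
 c=\sum_{e\in A}\lambda_ex_e,\qquad \sum_{e\in A}\lambda_e=1,\qquad
 c\T x_e=1\quad(e\in A).
\]
A centre is a unit vector.  For example, \(s\) disjoint edges with union
\(U\) are balanced with centre \(\1_U/s\).  The next two lemmas are variants
of results of Ramani \cite[Section~2]{RamaniDefect}; proofs are included
for completeness.

\begin{lemma}[Balanced families]\label{lem:balanced}
Let \(A\) be co-connected, and let \(c\) be a unit vector with
\(c\T x_e=1\) for all \(e\in A\).  Then \(\nu(A)=0\).  If \(A\) is balanced,
then every \(\lambda_e\) is positive and \(|A|\ge s\), with equality only
when the edges of \(A\) are pairwise disjoint.
\end{lemma}

\begin{proof}
Let \(Q\) be the adjacency matrix of the disjointness graph.  The vectors
\(x_e-c\) have Gram matrix \((s-1)I-Q\), which is therefore positive
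semidefinite.  By the Perron--Frobenius theorem its kernel is zero or is
spanned by a positive vector.  A relation \(\sum\alpha_ex_e=0\) has
\(\sum\alpha_e=0\), by summing coordinates.  Hence \(\alpha\) lies in this
kernel and must vanish.

If \(A\) is balanced, take \(c\) to be its centre.  Then \((\lambda_e)\)
lies in the kernel, so it is positive and \(Q\) has spectral radius
\(s-1\).  This radius is at most \(|A|-1\), with equality only for a
complete graph.
\end{proof}

\begin{lemma}[Nullity of a join]\label{lem:join}
Let \(F\) have co-components \(F_1,\ldots,F_p\), of which \(z\) are
balanced.  The balanced ones share a centre, \(z\le s+1\), and
\[
 \nu(F)=\sum_i\nu(F_i)+\max\{z-1,0\}.
\]
\end{lemma}

\begin{proof}
Edges in different co-components have inner product \(1\).  The centres of
two balanced co-components are thus unit vectors with inner product \(1\),
and so they coincide.

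Given a relation \(\sum\alpha_ex_e=0\), put
\(y_i=\sum_{e\in F_i}\alpha_ex_e\) and \(\sigma_i=\sum_{e\in F_i}\alpha_e\).
Then \(\sum\sigma_i=0\), and for \(e\in F_i\),
\[
 x_e\T y_i=-\sum_{j\ne i}x_e\T y_j=-\sum_{j\ne i}\sigma_j=\sigma_i.
\]
If \(\sigma_i=0\), this gives \(\|y_i\|^2=0\).  Otherwise \(F_i\) is
balanced with centre \(y_i/\sigma_i\).  So the kernel of the map
\(\alpha\mapsto(\sigma_i)\) is the direct sum of the relation spaces of the
\(F_i\).  Since the centres agree, its image consists of all zero-sum
vectors supported on the balanced indices.  The formula follows.

Finally, let \(F_1\) be balanced.  Choose \(e\in F_1\) and a point
\(v\notin e\) on another edge of \(F_1\).  The common centre is positive at
\(v\), so each of the other \(z-1\) balanced co-components has an edge
through \(v\).  These edges meet \(e\) in distinct points, whence
\(z-1\le s\).
\end{proof}

\section{Finite nets and the defect formula}\label{sec:nets}

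A \emph{net} of order \(s\) consists of \(a\ge2\) partitions of an
\(s^2\)-set \(U\) into \(s\)-sets, called parallel classes of lines, such
that lines from different classes meet once.  Its \emph{deficiency} is
\(h=s+1-a\).  A \emph{transversal} is an \(s\)-subset of \(U\) meeting every
line once.

\begin{lemma}[The maximal net]\label{lem:maximal}
Let \(F\) be a connected system containing a net on \(U\).  Then every edge
lies in \(U\), and every family of \(s\) disjoint edges is a co-component.
These families form a net \(\mathcal N(F)\) that contains every net in
\(F\).  All remaining edges are transversals of \(\mathcal N(F)\).
\end{lemma}

\begin{proof}
Let \(P,P'\) be two classes of the given net.  Suppose an edge \(g\) has
\(0<|g\cap U|<s\).  Then \(g\) meets some \(\ell_1\in P\), and misses some
\(\ell_2\in P'\) and some \(\ell_3\in P\).  The edges
\(g,\ell_1,\ell_2,\ell_3\) induce a path in the line graph, a contradiction.
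Since \(F\) is connected, all its edges lie in \(U\).  Any \(s\) disjoint
edges now partition \(U\), and by linearity every other edge meets each of
them exactly once.  The remaining assertions follow.
\end{proof}

\begin{definition}
A \emph{fractional class} on an \(s^2\)-set \(U\) is a co-connected family
\(A\), not pairwise disjoint, that admits weights \(w_e>0\) with
\(\sum_{e\in A}w_ex_e=\1_U\).
\end{definition}

By Lemma~\ref{lem:balanced}, the balanced families with centre \(\1_U/s\)
are exactly the parallel classes and the fractional classes on \(U\).  The
two kinds are far apart in size.

\begin{lemma}[Size gap]\label{lem:gap}
A fractional class has at least \((3s+1)/2\) edges.
\end{lemma}

\begin{proof}
The weights are at most \(1\) and sum to \(s\).  Let \(C\) be a component
of \(A\) with at least two edges, and let \(W\) be its union.  Each edge of
\(C\) meets another edge and so has weight less than \(1\).  Consequently
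each point of \(W\) lies on at least two edges of \(C\).  This gives
\(|C|\ge s+1\) and \(s|C|\ge2|W|=2s\sum_{e\in C}w_e\).  Therefore
\[
 |A|-s=\sum_{e\in A}(1-w_e)\ge\sum_{e\in C}(1-w_e)
 \ge\frac{|C|}2\ge\frac{s+1}2.\qedhere
\]
\end{proof}

\begin{theorem}[Defect formula]\label{thm:formula}
Let \(F\) be a system.
\begin{enumerate}
\item Suppose \(F\) is connected and contains a net.  Let \(h\) be the
deficiency of \(\mathcal N(F)\), let \(M=|F\setminus\mathcal N(F)|\), and
let \(b\) be the number of co-components that are fractional classes.  Then
\[
 \boxed{R_s(F)=h+M-(s+1)b,}\qquad b\le h,\qquad M\ge\frac{3s+1}2\,b.
\]
In particular \(M\le3R_s(F)\).
\item Suppose \(F\) contains no net.  Then \(|F|\le(s+1)R_s(F)\), and either
\(\nu(F)=0\) or \(R_s(F)\ge s+1\).
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The unit vector \(\1_U/s\) has inner product \(1\) with every edge.  By
Lemma~\ref{lem:balanced}, every co-component has independent rows.  The
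balanced co-components are the \(a=s+1-h\) parallel classes and the \(b\)
fractional classes.  Lemma~\ref{lem:join} gives \(a+b\le s+1\) and
\(\nu(F)=a+b-1\).  Substituting \(|F|=as+M\) in \eqref{eq:nullity} gives the
formula, and Lemma~\ref{lem:gap} gives the bound on \(M\).  It follows that
\(R_s(F)\ge M-sb\ge M/3\).

(2) Use induction on \(|F|\), the case \(|F|\le1\) being clear.  Both
assertions follow by induction whenever \(F\) splits into proper subfamilies
over which \(\nu\) is additive.  We may therefore assume that \(F\) is
connected and has \(z\ge2\) balanced co-components \(F_i\),
\(i\in\mathcal B\).  Lemmas~\ref{lem:balanced} and~\ref{lem:join} give
\[
 R_s(F)=\sum_{i\notin\mathcal B}R_s(F_i)+J,\qquad
 J=s+1+\sum_{i\in\mathcal B}\bigl(|F_i|-s-1\bigr).
\]
Two balanced co-components of size \(s\) would form a net, so there is at
most one.  If there is none, then \(J\ge s+1\).  If there is one, the common
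centre is \(\1_U/s\) and the other balanced co-components are fractional
classes.  Then \(J\ge s+(s-1)/2\), and again the integer \(J\) is at least
\(s+1\).  Since \(z\le s+1\),
\[
 \sum_{i\in\mathcal B}|F_i|=J+(s+1)(z-1)\le J+s(s+1)\le(s+1)J.
\]
The induction hypothesis for the other co-components completes the proof.
\end{proof}

\section{Completion of nets}\label{sec:completion}

Let \(\Gamma\) be a connected noncomplete strongly regular graph with
parameters \(k,\lambda,\mu\) and least eigenvalue \(-h\).  Throughout this
section \(s\) denotes \(1+k/h\); in the application it is the order of the
net.  Every clique has at most \(s\) vertices by the Delsarte bound
\cite[Proposition~4.4.6]{BCN}.

\begin{theorem}[Geometric graphs]\label{thm:srg}
If \(h\ge2\) is an integer, \(\mu\le h^2\), and \(s\ge h^3+20h\sqrt s\),
then every edge of \(\Gamma\) lies in exactly one clique with \(s\)
vertices.
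\end{theorem}

The proof first covers the edges by cliques that may be much smaller than
\(s\) and may overlap.  A weighted count then forces each of them to have
more than \(s/2\) vertices.  The first step uses the claw argument of
\cite{Bruck,Bose,Metsch}.  The least eigenvalue has been used to restrict
pairs of intersecting cliques before, for example in \cite{KG}.  The main
new step is Lemma~\ref{lem:half}.

Assume the hypotheses of the theorem and put \(r=\sqrt s\).  The eigenvalue
equation \(h^2+h(\lambda-\mu)=k-\mu\) gives
\(\lambda=s-h-1+\mu(1-1/h)\).  Hence
\begin{equation}\label{eq:basic}
 s-h-1\le\lambda\le s+h^2,\qquad r\ge20h,\qquad r\ge h^{3/2},\qquad
 s\ge h^3+400h^2.
\end{equation}
A vertex outside a maximal clique is nonadjacent to one of its members, so
it has at most \(h^2\) neighbours in the clique.  Call a maximal clique
\emph{large} if it has at least \(9hr\) vertices.  The following standard
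inequality \cite{Corradi} is used three times.

\begin{lemma}[Nearly disjoint sets]\label{lem:sets}
Let \(S_1,\ldots,S_t\) be subsets of a set of at most \(n\) elements.
Suppose each has size at least \(\ell\), any two share at most \(i\)
elements, and \(\theta=ni/\ell^2<1\).  Then \(\sum_j|S_j|\le n/(1-\theta)\).
\end{lemma}

\begin{proof}
Put \(\Sigma=\sum|S_j|\ge t\ell\).  The Cauchy--Schwarz inequality gives
\(\Sigma^2\le n\sum_{j,j'}|S_j\cap S_{j'}|\le n\Sigma+nt^2i
\le n\Sigma+\theta\Sigma^2\).
\end{proof}

\begin{lemma}[Existence of large cliques]\label{lem:exist}
Every edge lies in a large clique.
\end{lemma}

\begin{proof}
Let \(\Lambda\) be the graph induced on the \(\lambda\) common neighbours
of an edge \(uy\).  There are \(k-1-\lambda\le h\lambda\) neighbours of
\(u\) outside \(\Lambda\cup\{y\}\).  Each is nonadjacent to \(y\), and so has
at most \(h^2\) neighbours in \(\Lambda\).  A vertex \(w\in\Lambda\) is
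adjacent to exactly \(\lambda-1-\deg_\Lambda w\) of them.  Thus \(\Lambda\)
has average degree at least
\[
 \lambda-1-h^3\ge20hr-h-2\ge19hr,
\]
and has an induced subgraph \(\Lambda'\) of minimum degree at least
\(9.5hr\).

Let \(I\) be a maximum independent set of \(\Lambda'\).  Apply
Lemma~\ref{lem:sets} to the neighbourhoods in \(\Lambda'\) of its vertices,
with \(n=2s\), \(i=h^2\) and \(\ell=9.5hr\).  As \(\theta<1/2\), this gives
\(9.5hr|I|\le4s\), and hence \(|I|h^2<hr/2\).  Fix \(w\in I\).  At least
\(9.5hr-|I|h^2\ge9hr\) neighbours of \(w\) in \(\Lambda'\) have no other
neighbour in \(I\).  They are pairwise adjacent, since otherwise two of them
could replace \(w\) in \(I\).  With \(u\) and \(y\) they extend to a large
clique.
\end{proof}

\begin{lemma}[Intersections]\label{lem:meet}
Two distinct large cliques share at most \(\frac98h\) vertices.  Each vertex
lies in at most \(r/8\) large cliques.
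\end{lemma}

\begin{proof}
Let \(X\ne Y\) be large, with \(I=X\cap Y\ne\varnothing\).  Then
\(|I|\le h^2\), so \(X'=X\setminus I\) and \(Y'=Y\setminus I\) have at least
\(179h^2\) vertices each.  The edge density between \(X'\) and \(Y'\) is
therefore at most \(1/179\).  The matrix \(G=A(\Gamma)+hI_{V(\Gamma)}\) is
positive semidefinite.  For a clique \(S\), the vector \(f_S=\1_S/|S|\)
satisfies \(f_S\T Gf_S=1+(h-1)/|S|\).  Also
\(f_I\T Gf_{X'}=f_I\T Gf_{Y'}=1\).  With \(f=f_{X'}+f_{Y'}-f_I\), we obtain
\[
 0\le f\T Gf\le\frac h{|I|}-1+\frac4{179},
\]
so \(|I|\le\frac98h\).

The large cliques through a vertex lie in its closed neighbourhood, which
has at most \(hs\) vertices.  Lemma~\ref{lem:sets} applies with
\(\theta=1/72\), and bounds their number by
\(\frac{72}{71}hs/(9hr)\le r/8\).
\end{proof}

\begin{lemma}[Growth of large cliques]\label{lem:half}
Every large clique has more than \(0.51s\) vertices.
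\end{lemma}

\begin{proof}
Suppose \(X\) is large and \(K=|X|\le0.51s\).  Below, \(Z\) ranges over the
large cliques other than \(X\), and \(\mathcal Z_u\) is the set of those
containing \(u\).  For \(w\notin X\), let \(\alpha(w)\) be the number of
neighbours of \(w\) in \(X\).  Then
\[
 \alpha(w)\le h^2,\qquad \sum_{w\notin X}\alpha(w)\le Khs.
\]
For \(y\in X\setminus Z\), let \(B(y,Z)\) be the set of neighbours of \(y\)
in \(Z\setminus X\).  For \(y\in X\), define
\[
 \beta(y,Z)=
 \begin{cases}
 |B(y,Z)|,&y\notin Z\text{ and }|B(y,Z)|\ge2h^{3/2},\\
 0,&\text{otherwise}.
 \end{cases}
\]
Put
\[
 \gamma(Z)=\sum_{y\in X}\beta(y,Z),\qquad
 W(Z)=\sum_{y\in X}\ \sum_{\substack{w\in Z\setminus X\\ w\not\sim y}}
 \alpha(w)\beta(y,Z).
\]
We bound \(\sum_{Z\in\mathcal Z_u}W(Z)\) from above for some \(u\in X\), and
from below for every \(u\in X\).

\smallskip
\emph{Upper bound.}  Fix nonadjacent vertices \(y\in X\) and \(w\notin X\).
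The sets \(B(y,Z)\) with \(w\in Z\) lie among the at most \(h^2\) common
neighbours of \(y\) and \(w\).  By Lemma~\ref{lem:meet}, any two share at
most \(\frac98h\) vertices.  Apply Lemma~\ref{lem:sets} to those of size at
least \(2h^{3/2}\), with \(\theta=9/32\).  This gives
\(\sum_{Z\ni w}\beta(y,Z)\le\frac32h^2\).  Multiplying by \(\alpha(w)\) and
summing over \(y\) and \(w\),
\[
 \sum_ZW(Z)\le\tfrac32h^3K^2s.
\]
Each \(Z\) contains at most \(\frac98h\) vertices of \(X\).  Hence some
\(u\in X\) satisfies
\begin{equation}\label{eq:upper}
 \sum_{Z\in\mathcal Z_u}W(Z)\le\tfrac{27}{16}h^4Ks.
\end{equation}

\emph{Lower bound.}  The number \(\gamma(Z)\) counts some of the edges
between \(X\) and \(Z\setminus X\), so
\(\gamma(Z)\le\sum_{w\in Z\setminus X}\alpha(w)\).  A vertex
\(y\in X\setminus Z\) has at most \(h^2\) neighbours in \(Z\), and they
contribute at most \(h^4\) to this sum.  Consequently
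\begin{equation}\label{eq:W}
 W(Z)\ge\gamma(Z)\bigl(\gamma(Z)-h^4\bigr).
\end{equation}
Fix \(u\in X\).  The number of vertices of \(X\) that equal \(u\) or lie in
a member of \(\mathcal Z_u\) is at most
\(1+\frac r8\cdot\frac98h\le K/50\).  Let \(y\) be any other vertex of
\(X\).  The edge \(uy\) has \(\lambda+2-K\ge0.48s\) common neighbours
outside \(X\).  By Lemma~\ref{lem:exist}, each lies in \(B(y,Z)\) for some
\(Z\in\mathcal Z_u\).  The sets \(B(y,Z)\) of size less than
\(2h^{3/2}\le2r\) cover at most \(2r\cdot r/8=s/4\) of them.  Thus
\[
 S:=\sum_{Z\in\mathcal Z_u}\gamma(Z)\ge0.98K\cdot0.23s\ge\frac{Ks}5.
\]
In particular \(8S/r\ge\frac85Kr\ge\frac{72}5hs\ge14h^4\).  Since
\(|\mathcal Z_u|\le r/8\), inequality \eqref{eq:W} and Cauchy--Schwarz give
\[
 \sum_{Z\in\mathcal Z_u}W(Z)\ge\frac{8S^2}r-h^4S
 \ge13h^4S\ge\tfrac{13}5h^4Ks.
\]
This contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:srg}]
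Two large cliques through one edge would have a union of size at most
\(\lambda+2\).  By Lemmas~\ref{lem:meet} and~\ref{lem:half}, their union has
more than \(1.02s-\frac98h>\lambda+2\) vertices.  So every edge lies in
exactly one large clique, and each vertex lies in at most
\(k/(0.51s-1)<2h\) of them.

Suppose the maximum number of large cliques through a vertex is \(h+j\),
with \(1\le j<h\).  Let \(uy\) be an edge of a large clique \(X\).  A common
neighbour \(w\notin X\) of \(u\) and \(y\) is determined by the large
cliques through \(uw\) and \(yw\), so there are at most \((h+j-1)^2\) such
vertices.  Hence
\[
 |X|-1\ge\lambda+1-(h+j-1)^2\ge s-1-(h+j)^2.
\]
Counting the neighbours of a vertex on \(h+j\) large cliques gives
\(h(s-1)\ge(h+j)\bigl(s-1-(h+j)^2\bigr)\).  Equivalently,
\[
 s-1\le\frac{(h+j)^3}j\le h^3+7h^2,
\]
contrary to \eqref{eq:basic}.

Every vertex therefore lies in at most \(h\) large cliques.  It has
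\(h(s-1)\) neighbours, so the Delsarte bound forces each large clique to
have exactly \(s\) vertices.  Conversely, any clique with \(s\) vertices is
maximal and large.
\end{proof}

\begin{remark}[Optimality of the leading term]\label{rem:twisted}
Fix a hyperplane of \(PG(4,q)\).  The twisted Grassmann graph of diameter
two has as vertices the points in this hyperplane and the planes not in it.
Any two points are adjacent, a point is adjacent to the planes through it,
and two planes are adjacent if they share a line.  Van Dam and Koolen
\cite{vDK} proved that it has the parameters of the Grassmann graph
\(J_q(5,2)\).  Thus
\[
 h=q+1,\qquad \mu=h^2,\qquad s=q^3+q^2+q+1=h^3-2h^2+2h.
\]
A clique containing both a point and a plane has at most \(q+1\) points and
at most \(q^2+q+1\) planes, and so has fewer than \(s\) vertices.  Hence
Theorem~\ref{thm:srg} is false with \(h^3\) replaced by
\((1-\varepsilon)h^3\), for every \(\varepsilon>0\).
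\end{remark}

\begin{corollary}[Completion]\label{cor:completion}
Let a net of order \(s\) have deficiency \(h\), with
\(s\ge h^3+20h\sqrt s\).  Then the net and its transversals form an affine
plane of order \(s\), and this is the only such plane containing the net.
The hypothesis holds whenever \(h\le s^{1/3}-7s^{1/6}\).
\end{corollary}

\begin{proof}
The case \(h=0\) is trivial.  Otherwise let \(\Gamma\) join two points when
no line contains both.  Then \(\Gamma\) is strongly regular with
\(k=h(s-1)\), \(\mu=h(h-1)\) and least eigenvalue \(-h\) \cite{Bruck}.  Its
cliques of size \(s\) are exactly the transversals.  Each edge lies in
exactly one of them: for \(h\ge2\) this is Theorem~\ref{thm:srg}, and for
\(h=1\) it holds because \(\mu=0\).  The lines and transversals therefore
cover every pair of points once, and form an affine plane.  In any plane of
order \(s\) containing the net, the additional lines are transversals.  This
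proves uniqueness.

For the last assertion put \(\sigma=s^{1/6}\).  If
\(0\le h\le\sigma^2-7\sigma\), then
\[
 h^3+20h\sigma^3\le\sigma^3(\sigma^3-\sigma^2+7\sigma-343)\le\sigma^6.
 \qedhere
\]
\end{proof}

\section{The classification}\label{sec:classification}

\begin{theorem}[Classification for defect at most \(s\)]
\label{thm:classification}
Let \(F\) be a nonempty connected system with \(R_s(F)=d\le s\).  Then
\(F\) has exactly one of the following forms.
\begin{enumerate}
\item \emph{Independent rows.}  \(|F|=\rank N(F)=d\).
\item \emph{A net with few transversals.}  \(F\) consists of its maximal
net, of deficiency \(h\le d\), and exactly \(d-h\) transversals.
\item \emph{A net with a fractional class.}  \(F\) consists of its maximal
net, of deficiency \(h\), and exactly \(d-h+s+1\) transversals.  Exactly one
co-component is a fractional class, and \(2\le h\le d-(s-1)/2\).
\end{enumerate}
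Conversely, a system of any of these forms, with \(d\le s\), has defect
\(d\).  The third form does not occur when \(d\le s/2+1\).

If \(F\) is row dependent and \(s\ge d^3+20d\sqrt s\), then \(F\) has the
second form and lies in a unique affine plane of order \(s\).  It consists
of \(s+1-h\) full parallel classes of that plane and \(d-h\) lines from the
other classes.
\end{theorem}

\begin{proof}
If \(F\) contains no net, Theorem~\ref{thm:formula}(2) gives \(\nu(F)=0\),
which is the first form.  Otherwise \(F\) is row dependent, and
Theorem~\ref{thm:formula}(1) gives
\[
 d=h+M-(s+1)b\ge h+\frac{s-1}2\,b,\qquad h\ge b.
\]
If \(b\ge2\), then \(d\ge s+1\).  So \(b=0\) or \(b=1\), and these values
give the second and third forms.  When \(b=1\), some point lies on two edges
of the fractional class and on \(s+1-h\) lines of the net.  In a linear
\(s\)-uniform hypergraph on \(s^2\) points, every degree is at most \(s+1\).
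Hence \(h\ge2\) and \(d\ge(s+3)/2\).

The converse follows from \eqref{eq:nullity} and
Theorem~\ref{thm:formula}(1).  In the second form, \(b=0\) because there are
at most \(s\) transversals, too few for a fractional class.

Finally, suppose \(s\ge d^3+20d\sqrt s\).  Since \(h\le d\),
Corollary~\ref{cor:completion} places \(\mathcal N(F)\) and all its
transversals in a unique affine plane.  A co-connected family of lines in a
plane is pairwise disjoint, so \(b=0\).
\end{proof}

Let \(\tau(H)\) be the least number of edges whose deletion leaves a
possibly empty vertex-disjoint union of nets.  By Lemma~\ref{lem:maximal},
an optimal deletion keeps \(\mathcal N(F)\) in each component \(F\) that
contains a net, and removes everything else.  The surviving nets are then
inclusion-maximal in \(H\).

\begin{corollary}[Deletion to maximal nets]\label{cor:global}
Every system \(H\) satisfies \(\tau(H)\le(s+1)R_s(H)\).  If every component
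has defect at most \(s\), then \(\tau(H)\le3R_s(H)\).  If every component
has defect at most \(s/2+1\), then \(\tau(H)\le R_s(H)\).
\end{corollary}

\begin{proof}
Both \(\tau\) and \(R_s\) are additive, so assume \(H\) is connected.  If it
contains a net, then \(\tau=M\le3R_s\) by Theorem~\ref{thm:formula}, and
\(M=R_s-h\) when \(R_s\le s/2+1\) by Theorem~\ref{thm:classification}.  If it
contains no net, then \(\tau=|H|\le(s+1)R_s\), and \(|H|=R_s\) when
\(R_s\le s\).
\end{proof}

\section{Sharpness and consequences}\label{sec:consequences}

The first construction shows that the third form occurs, and that the
constants \(1/2\) and \(3\) above cannot be improved.

\begin{theorem}[Fractional classes]\label{thm:example-one}
Let \(q\ge4\) be a power of \(2\) and let \(s=q^2\).  There is a connected
system \(F\) of the third form in Theorem~\ref{thm:classification} with
\[
 R_s(F)=\frac{s+3q}2<s,\qquad \tau(F)=\frac{3s+q}2.
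\]
\end{theorem}

\begin{proof}
Let \(\phi:\F_s\to\F_q\) be the trace, whose kernel is \(\F_q\).  Define
\(\pi:\F_s^2\to\F_q^2\) by \(\pi(x,y)=(\phi(x),\phi(y))\).  The lines of
\(\F_s^2\) with slope in \(\F_s\setminus\F_q\) form a net \(\mathcal N\) of
deficiency \(q+1\).  The other lines of \(\F_s^2\) are transversals of
\(\mathcal N\).  So are the fibres of \(\pi\), which are the cosets of
\(\F_q^2\).  For \(u\in\F_q^2\) we have \(\pi(p+tu)=\pi(p)+\phi(t)u\).  The
preimage of a line of \(\F_q^2\) is therefore a union of \(q\) parallel
lines of \(\F_s^2\) with the same slope.

In \(\F_q^2\), take the \(q+1\) lines \(x=0\) and \(y=mx+m^2\),
\(m\in\F_q\).  Their slopes are distinct.  Since \(q\) is even, every point
lies on none or exactly two of them, so \(\binom q2\) points are uncovered.
Let \(A\) consist of the \(q(q+1)\) lines making up their preimages and the
\(\binom q2\) fibres over the uncovered points.  Then \(A\) is linear, and
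its line graph is a complete multipartite graph together with isolated
vertices.  Thus \(A\) is co-connected and \(F=\mathcal N\cup A\) is a
connected system.  Weight \(1/2\) on the lines and weight \(1\) on the
fibres make \(A\) a fractional class.  Now apply Theorem~\ref{thm:formula}
with \(h=q+1\), \(b=1\) and \(M=(3s+q)/2\).
\end{proof}

The second construction shows that the classification and the linear
deletion bound both fail at defect \(s+1\).  It uses a \emph{holey
transversal design} with \(z\) groups and type \(t^n\).  This is a family of
\(z\)-subsets of \([z]\times[n]\times[t]\), called blocks, such that two
points lie in exactly one block if they differ in both of the first two
coordinates, and in no block otherwise.  Such a design is equivalent to
\(z-2\) holey mutually orthogonal Latin squares of type \(t^n\).  For fixed
\(z\) and \(t\ge2\), it exists for all sufficiently large \(n\) \cite{BVD}.

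\begin{theorem}[Dependent systems without nets]\label{thm:example-two}
In each of the following cases there is a connected row-dependent system
\(F\) with no \(s\) pairwise disjoint edges.
\begin{enumerate}
\item For every odd \(s\ge3\), one with \(R_s(F)=s+1\).
\item For every \(z\ge2\) and every sufficiently large odd \(s\), one with
\(R_s(F)=s+1\) and \(\tau(F)=zR_s(F)\).
\item For \(s=q^2-q+1\), with \(q\) a prime power, one with
\(\tau(F)>\frac12\sqrt s\,R_s(F)\).
\end{enumerate}
\end{theorem}

\begin{proof}
Take a holey transversal design with \(z,n,t\ge2\).  The vertices of \(F\)
are its blocks and \(n\) new vertices \(v_1,\ldots,v_n\).  Each point
\((i,j,l)\) gives an edge, consisting of \(v_j\) and the \((n-1)t\) blocks
through that point.  Thus \(F\) is linear and \(s\)-uniform with
\(s=(n-1)t+1\).  Edges with different \(i\) meet, and edges with the same
\(i\) meet exactly when they have the same \(j\).  The line graph is the
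join of \(z\) copies of a disjoint union of \(n\) cliques \(K_t\), and is a
cograph.  At most \(n<s\) edges are pairwise disjoint, so
\(\tau(F)=|F|=znt\).

The average of the rows in a co-component has inner product
\((s+t-1)/(nt)=1\) with each of those rows.  All \(z\) co-components are
therefore balanced.  Lemmas~\ref{lem:balanced} and~\ref{lem:join} give
\(\nu(F)=z-1\), and so
\[
 R_s(F)=s+1+z(t-2).
\]
For (1) and (2), take \(t=2\) and \(n=(s+1)/2\).  The design is trivial for
\(z=2\), and exists for fixed \(z\) and large \(n\) by \cite{BVD}.  For (3),
take \(z=n=t=q\) and the blocks
\[
 \{(i,\alpha i+\beta,\gamma i+\delta):i\in\F_q\},\qquad
 \alpha,\beta,\gamma,\delta\in\F_q,\quad\alpha\ne0.
\]
Here \(\tau(F)=q^3\) and \(R_s(F)=2q^2-3q+2<2q^2\).
\end{proof}

The completion theorem also strengthens the known bounds at orders with no
plane.  In both statements below, \eqref{eq:metsch} gives only
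\((3/8)^{1/3}\) as the coefficient of \(s^{1/3}\).

\begin{corollary}[Orders without a plane]\label{cor:mols}
Suppose there is no affine plane of order \(s\).  Then every connected
row-dependent system has \(R_s>s^{1/3}-7s^{1/6}\), and every set of mutually
orthogonal Latin squares of order \(s\) has fewer than
\(s-1-s^{1/3}+7s^{1/6}\) members.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:completion}, every net of order \(s\) has deficiency
greater than \(s^{1/3}-7s^{1/6}\).  A connected row-dependent system with
\(R_s\le s\) contains a net of deficiency at most \(R_s\).  A set of \(m\)
mutually orthogonal Latin squares gives a net of deficiency \(s-1-m\).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:classification} separates two issues.  The reduction to a
net and its transversals needs no completion theorem and holds through
defect \(s\).  Completion is needed only to place that net in a plane.

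Two gaps remain.  First, Bruen \cite{Bruen} constructed nets of order
\(p^2\) and deficiency \(p\) or \(p-1\) that lie in no affine plane.  The
largest deficiency guaranteeing an embedding at all orders thus lies between
\((1-o(1))s^{1/3}\) and about \(s^{1/2}\), and its exponent is not
determined here.  The graphs of Remark~\ref{rem:twisted} do not come from
nets, but they show that a smaller leading term would require more than
strong regularity and the bound \(\mu\le h^2\).  Second, for unrestricted
defect the largest value of \(\tau/R_s\) is at most \(s+1\), and exceeds
\(\sqrt s/2\) for infinitely many \(s\).  Its order of growth is open.

\end{document}
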